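\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\sE}{\mathscr E}
\newcommand{\bs}{\beta^\eps_*}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
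\DeclareMathOperator{\supp}{supp}

\title{Controlled selection of invariant measures\\ in stochastically perturbed dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dissipative flow is perturbed by noise of size $\eps^\nu$ and steered by an expensive control that minimizes an ergodic cost. Arapostathis, Biswas and Borkar found where the optimal stationary distribution concentrates when the recurrent set consists of finitely many hyperbolic equilibria. We study general flows. Every invariant measure of every flow can be sustained at a normalized control effort no larger than the sum of its positive Lyapunov exponents minus its entropy. This price is exact under a domination condition which allows zero exponents. We deduce selection rules in three regimes, and extend Kifer's formula for the principal eigenvalue beyond hyperbolic dynamics. For finitely many hyperbolic equilibria and closed orbits we find the second term of the optimal value for every $\nu>1$; the selection rule changes at $\nu=2$. Finally, no formula can cover all flows: for some smooth vector field on $\R^5$ the optimal value has no limit.

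\medskip\noindent
\emph{MSC:} 93E20, 37D30, 37A35, 60F10.
\emph{Keywords:} ergodic control, small noise, equilibrium selection, Lyapunov exponents, entropy, dominated splitting.
\end{abstract}

\tableofcontents

\section{Introduction}

Under small noise, a dynamical system with many invariant measures favors only a few of them \cite{FW}. It is natural to ask how this choice changes when a weak control is also available. Arapostathis, Biswas and Borkar \cite{ABB} answered the question for flows whose recurrent set is a finite set of hyperbolic equilibria. They left open the case of unstable closed orbits \cite[Section~6]{ABB}. We settle that case, treat a large class of chaotic and non-hyperbolic flows, and show that for general smooth flows the small noise limit need not exist.

\subsection{The model}

As in \cite{ABB}, the state obeys
\begin{equation}\label{sde}
\mathrm dX_t=\bigl(m(X_t)+\eps U_t\bigr)\dd t+\eps^\nu\dd W_t
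\end{equation}
in $\R^d$, where $\eps\in(0,1)$, $\nu>0$, $W$ is a Brownian motion, and $U$ is a nonanticipative control. The field $m$ is smooth and bounded, with bounded derivatives. The penalty $\ell\ge0$ is smooth and Lipschitz, and tends to infinity at infinity. The optimal value is
\[
\bs:=\inf_U\,\limsup_{T\to\infty}\frac1T\,\E\int_0^T\Bigl(\ell(X_t)+\tfrac12|U_t|^2\Bigr)\dd t .
\]

\subsubsection{Assumptions on the vector field}

Let $\phi_t$ be the flow of $m$. Of the three parts of \cite[Hypothesis~1.1]{ABB} we keep only the last.

\begin{hypothesis}\label{H}
There is a smooth $\bar\cV\ge0$ with Lipschitz gradient such that, outside a compact set, $\bar\cV(x)$ is comparable to $|x|^2$ and $\langle m,\nabla\bar\cV\rangle\le-\gamma|x|$ for some $\gamma>0$.
\end{hypothesis}

This is assumed throughout. Fix $c_0$ such that $\langle m,\nabla\bar\cV\rangle<0$ on $\{\bar\cV\ge c_0\}$. The compact set $\mathcal K:=\{\bar\cV\le c_0\}$ contains the chain recurrent set $\mathcal R$. Let $\cM$ be the set of $\phi$-invariant probability measures and $\mathcal A\subset\mathcal K$ the union of their supports.

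The lower bounds need a further condition. It is imposed only on certain subsets of the chain components, which we call cells.

\begin{definition}\label{Dcell}
A Lipschitz function $g\colon\R^d\to\R$ is \emph{slow} if there are a Lipschitz function $G$ and $k\ge1$ such that
\begin{equation}\label{slow}
|g(\phi_tx)-g(x)|^k\le G(x)-G(\phi_1x)\qquad\forall\,x\in\R^d,\ t\in[0,1].
\end{equation}
The \emph{cell} of $a\in\mathcal A$ is $\fC(a):=\{x: g(x)=g(a)\text{ for all slow }g\}$.
\end{definition}

Each cell is compact and invariant, and lies in one chain component (Lemma~\ref{Lcell}). The definition is a variant of the description of strong chain classes by Lipschitz Lyapunov functions \cite{FP,BF}.

\begin{definition}\label{Dtame}
A compact invariant set is \emph{tame} if it carries a continuous $D\phi_t$-invariant splitting $\R^d=E_x\oplus F_x$, of constant and possibly zero dimensions, such that
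\begin{itemize}
\item[(a)] for some $\tau\in\mathbb N$, $\|D\phi_\tau|_{E_x}\|\,\|(D\phi_\tau|_{F_x})^{-1}\|\le\frac12$ at each of its points;
\item[(b)] every invariant measure on the set has Lyapunov exponents $\le0$ along $E$ and $\ge0$ along $F$.
\end{itemize}
The field $m$ is \emph{tame} if all cells are tame.
\end{definition}

These are the dominated splittings without mixed behavior of \cite{YC}.

\begin{remark}\label{Rtame}
Every equilibrium and every closed orbit is tame, whether hyperbolic or not: let $F$ be the sum of the expanding eigenspaces or Floquet spaces. Hyperbolic sets are tame. So are partially hyperbolic sets whose central exponents are all $\le0$, or all $\ge0$. Thus $m$ is tame if each chain component is of one of these kinds. There may be infinitely many components, and no transversality is required.

Every gradient field $m=-\nabla\Phi$ is tame, and in particular so is every field in dimension one. Indeed, $|\phi_tx-x|^2\le\Phi(x)-\Phi(\phi_1x)$ for $t\le1$, so the coordinates are slow and cells are points.
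\end{remark}

Section~\ref{S2} contains the facts we need about the flow. Sections~\ref{S3} and~\ref{S4} bound the control effort from above and from below. Section~\ref{S5} derives the selection rules, and Section~\ref{S6} constructs the example without a limit.

\subsection{Notation}

We write $\mu(f)=\int f\dd\mu$, and $W_2$ for the quadratic Wasserstein distance. The letter $C$ denotes a constant that may change from line to line. The singular values of a matrix $M$ are $s_i(M)$. For $\mu\in\cM$, let $h(\mu)$ be the entropy of $\phi_1$, and set
\begin{equation}\label{Lam}
\varLambda^+(\mu):=\inf_{T>0}\frac1T\int\sum_{i=1}^d\log^+s_i(D\phi_T)\dd\mu,
\qquad
\sE(\mu):=\varLambda^+(\mu)-h(\mu).
\end{equation}
By Oseledets' theorem, $\varLambda^+(\mu)$ is the integral of the sum of the positive Lyapunov exponents. It is upper semicontinuous in $\mu$. Ruelle's inequality \cite{Ru} says that $\sE\ge0$. We extend $\varLambda^+$, $h$ and $\sE$ homogeneously to finite invariant measures, on which they are additive. An \emph{attractor} is a nonempty, compact, invariant, asymptotically stable set. Finally,
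\[
\sigma:=\eps^\nu,\qquad\theta:=\eps^{2\nu-2}=\sigma^2/\eps^2 .
\]

\subsection{The optimal stationary distribution}

We use \cite[Theorem~1.4]{ABB}, whose proof involves the flow only through Hypothesis~\ref{H}. It states that
\begin{equation}\label{HJB}
\tfrac{\sigma^2}2\Delta V^\eps+\langle m,\nabla V^\eps\rangle-\tfrac{\eps^2}2|\nabla V^\eps|^2+\ell=\bs
\end{equation}
has a smooth solution whose gradient grows at most linearly, and that the feedback $-\eps\nabla V^\eps$ is optimal. The resulting diffusion has a unique invariant probability $\eta^\eps_*$. Moreover, $\bs$ is the minimum of the cost over all ergodic occupation measures. The control $U=0$ shows that $\bs$ is bounded in $\eps$.

We call $(\eta,w)$ a \emph{$\sigma$-pair for $m$} if $w\colon\R^d\to\R^d$ is locally Lipschitz with at most linear growth, and $\eta$ is an invariant probability of $\mathrm dX=(m+w)(X)\dd t+\sigma\dd W$. Its \emph{effort} is
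\[
I(\eta,w):=\frac1{2\sigma^2}\int|w|^2\dd\eta .
\]
The theorem just quoted gives
\begin{equation}\label{var}
\bs=\min\bigl\{\eta(\ell)+\theta I(\eta,w):(\eta,w)\text{ is a $\sigma$-pair for }m\bigr\},
\end{equation}
and the minimum is attained at $(\eta^\eps_*,-\eps^2\nabla V^\eps)$. We denote the effort of this pair by $I^\eps_*$. A measure is \emph{selected} if it is a weak limit of $\eta^{\eps_n}_*$ for some $\eps_n\searrow0$. The minimal stochastically stable set of \cite{ABB} is the closure of the union of the supports of the selected measures.

The substitution $e^{-V^\eps/\theta}$ turns \eqref{HJB} into a linear eigenvalue problem. For $\nu=1$ it identifies $\bs$ with the principal eigenvalue of $-\frac{\eps^2}2\Delta-\langle m,\nabla\rangle+\ell$. The limit of such eigenvalues was found by Kifer, first for hyperbolic equilibria and cycles \cite{K80} (see also \cite{PRR}), and then for hyperbolic invariant sets, where it is a topological pressure \cite{K90}. A discrete time analogue for expanding repellers is in \cite{BCL}.

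The dual question concerns the $\Gamma$-limit of the Donsker--Varadhan functional. This limit is known for Morse gradients \cite{DM}, for nonreversible systems with finitely many hyperbolic equilibria \cite{KS}, and on the circle with degenerate zeros \cite{Ko}. Zhang \cite{Zh} showed that the eigenvalue can fail to converge for a one-dimensional drift that is merely Lipschitz.

\subsection{Main results}

\begin{definition}\label{DJ}
With $\mu$ ranging over $\cM$ and $A$ over attractors, let
\begin{align*}
\fJ&:=\min\mu(\ell),&
\widetilde\fJ&:=\inf\{\sE(\mu):\mu(\ell)=\fJ\},\\
\fJ_{\rm c}&:=\inf\{\mu(\ell)+\sE(\mu)\},&
\fJ_{\rm s}&:=\inf\{\mu(\ell):\sE(\mu)=0\},
\end{align*}
and $\fJ_{\rm s}^+:=\inf_A\sup\{\mu(\ell):\sE(\mu)=0,\ \mu(A)=1\}$. A \emph{subaction} is a Lipschitz function $u$ such that $u(\phi_1x)-u(x)+\int_0^1\ell(\phi_tx)\dd t\ge\fJ$ for all $x$.
\end{definition}

\begin{theorem}\label{T1}
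Every selected measure belongs to $\cM$, and the following hold as $\eps\searrow0$.
\begin{itemize}
\item[\rm(i)] Let $\nu>1$. For every $m$, we have $\bs\to\fJ$, and selected measures satisfy $\mu(\ell)=\fJ$. If $m$ is tame, $\nu<2$, and a subaction exists, then
\[
\bs=\fJ+\eps^{2\nu-2}\bigl(\widetilde\fJ+o(1)\bigr),
\]
and selected measures also satisfy $\sE(\mu)=\widetilde\fJ$.
\item[\rm(ii)] Let $\nu=1$. For every $m$, we have $\limsup\bs\le\fJ_{\rm c}$. If $m$ is tame, then
\begin{equation}\label{main}
\lim_{\eps\searrow0}\bs=\min_{\mu\in\cM}\bigl\{\mu(\ell)+\varLambda^+(\mu)-h(\mu)\bigr\},
\end{equation}
and every selected measure attains the minimum.
\item[\rm(iii)] Let $\nu<1$ and let $m$ be tame. Selected measures satisfy Pesin's formula $h(\mu)=\varLambda^+(\mu)$, and
\[
\fJ_{\rm s}\le\liminf\bs\le\limsup\bs\le\fJ_{\rm s}^+ .
\]
If $\mathcal R$ is hyperbolic, then $\fJ_{\rm s}=\fJ^+_{\rm s}$ is the least value of $\mu_A(\ell)$, where $\mu_A$ runs over the SRB measures of the attracting basic sets. The selected measures are then convex combinations of the minimizing $\mu_A$.
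\end{itemize}
\end{theorem}

The proof is in Section~\ref{S5}. It rests on Propositions~\ref{Pup} and~\ref{Plow}, which show that for tame $m$ the least effort needed to sustain $\mu$ has $\Gamma$-limit $\sE(\mu)$. For hyperbolic $\mathcal R$, formula \eqref{main} is Kifer's \cite{K90} on a different state space. What is new in part (ii) is the upper bound for all flows and the equality for tame ones.

Suppose next that $\mathcal R$ is the union of a finite set $\mathcal S$ of hyperbolic equilibria and hyperbolic closed orbits. This includes the setting of \cite{ABB}, by Lemma~2.3 there. Each $\Gamma\in\mathcal S$ carries one invariant probability $\mu_\Gamma$. Write $\ell(\Gamma)=\mu_\Gamma(\ell)$, $\varLambda^+(\Gamma)=\varLambda^+(\mu_\Gamma)$ and $\mathcal Z=\{\Gamma:\ell(\Gamma)=\fJ\}$. By Lemma~\ref{Lsub}, there is a unique $p_\Gamma\colon\Gamma\to\R^d$ such that, along the flow on $\Gamma$,
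\begin{equation}\label{adj}
\dot p+(Dm)\tp p+\nabla\ell=0,\qquad\langle p,m\rangle=\ell(\Gamma)-\ell .
\end{equation}
Set $\Xi(\Gamma):=\frac12\mu_\Gamma(|p_\Gamma|^2)$. At an equilibrium $z$ this equals $\frac12|(Dm(z)\tp)^{-1}\nabla\ell(z)|^2$.

\begin{theorem}\label{T2}
Let $\mathcal R$ be as just described. For every $\nu>1$,
\begin{equation}\label{exp}
\bs=\fJ+\min_{\Gamma\in\mathcal Z}\bigl\{\eps^{2\nu-2}\varLambda^+(\Gamma)-\eps^2\,\Xi(\Gamma)\bigr\}+o\bigl(\eps^{2\nu-2}+\eps^2\bigr).
\end{equation}
For every $\nu>0$, the selected measures are convex combinations of those $\mu_\Gamma$ for which $\Gamma$ solves the following problem.
\[
\begin{array}{c|ccccc}
&\nu<1&\nu=1&1<\nu<2&\nu=2&\nu>2\\\hline
\text{minimize}&\ell&\ell+\varLambda^+&\varLambda^+&\varLambda^+-\Xi&-\Xi\\
\text{over}&\text{stable }\Gamma&\mathcal S&\mathcal Z&\mathcal Z&\mathcal Z
\end{array}
\]
For $\nu\le1$, the minimum is the limit of $\bs$.
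\end{theorem}

This is also proved in Section~\ref{S5}.

\begin{remark}
For equilibria, \eqref{exp} replaces the order bounds of \cite[Theorem~1.11\,(i)]{ABB} by an exact second term. That theorem, in the arXiv version, asserts for all $\nu>1$ that minimizers of $\varLambda^+$ in $\mathcal Z$ are selected. The argument given there (Theorem~5.7) assumes $\nu<2$, and the restriction is necessary. For instance, let $d=1$, and let $\mathcal Z$ consist of a sink at which $\ell'=0$ and a source at which $\ell'\ne0$. For $\nu>2$ the source is selected.
\end{remark}

One would like \eqref{main} to hold for every $m$. It already fails in the plane.

\begin{example}\label{Eight}
Let $H=\frac12x_2^2+\frac14x_1^4-\frac12x_1^2$. On $\{H\le1\}$ put $m=(\partial_2H,-\partial_1H)-H\nabla H$ and $\ell=H^2$. Extend both to meet the standing assumptions, with $\ell\ge1$ elsewhere. The derivative of $H^2$ along orbits is $-2H^2|\nabla H|^2$, so the figure eight $\{H=0\}$ is an attractor. Lemma~\ref{Latt} then gives $\bs\to0$ for every $\nu$. The ergodic measures in $\{H\le1\}$ sit at the saddle $0$, where $(\ell,\varLambda^+)=(0,1)$, and at the sources $(\pm1,0)$, where $(\ell,\varLambda^+)=(\frac1{16},\frac34)$. Hence $\fJ_{\rm c}=\frac{13}{16}$.
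\end{example}

Some other formula might still give the limit for all $m$. The last theorem, proved in Section~\ref{S6}, excludes this.

\begin{theorem}\label{T3}
Let $\nu=1$ and $d=5$. There are a penalty $\ell$ and a smooth family $m_\alpha$, $\alpha\in[0,1]$, of $C^\infty$ fields satisfying the standing assumptions, such that for all $\alpha$ in a dense $G_\delta$ set
\[
\liminf_{\eps\searrow0}\bs=0\qquad\text{and}\qquad\limsup_{\eps\searrow0}\bs\ge1 .
\]
\end{theorem}

\section{Lyapunov functions, cells and subactions}\label{S2}

\begin{lemma}\label{LConley}
For each compact $B\subset\R^d$ there is a smooth function $\cV$, constant outside a compact set, such that $\langle m,\nabla\cV\rangle\le0$ on $\R^d$ and $\langle m,\nabla\cV\rangle<0$ on $B\setminus\mathcal R$. It takes different values on different chain components.
\end{lemma}

\begin{proof}
By the smooth form of Conley's theorem \cite{HS}, some smooth $\cV_0$ has these properties with $B=\R^d$, except that it need not be constant at infinity. Take a cutoff $\chi$ that equals $1$ near $B\cup\mathcal K$ and is supported in $\{\bar\cV<c_1\}$. Take a smooth, nondecreasing, eventually constant $\varphi$ with $\varphi=0$ on $[0,c_0]$ and $\varphi'>0$ on $(c_0,c_1]$. Then $\cV=\chi\cV_0+M\varphi(\bar\cV)$ works for large $M$.
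\end{proof}

\begin{lemma}\label{Lcell}
Let $a\in\mathcal A$. Slow functions are constant on the orbit of $a$. The cell $\fC(a)$ is compact and invariant, and lies in one chain component. For each neighborhood $N$ of $\fC(a)$ there is a slow $g\ge0$ with $g(a)=0$ and $\{g\le1\}\subset N$.
\end{lemma}

\begin{proof}
A Lipschitz function that does not increase along orbits is slow, with $G=g$ and $k=1$. If $g$ is slow, so is $g\circ\phi_s$. The increments in \eqref{slow} are bounded, so $k$ can be raised at the cost of multiplying $G$ by a constant. Hence a Lipschitz function of finitely many slow functions is slow.

The right side of \eqref{slow} is nonnegative and has mean zero under each $\mu\in\cM$. So it vanishes on $\mathcal A$, which gives the first claim. For $x\in\fC(a)$ and slow $g$ it follows that $g(\phi_sx)=g(\phi_sa)=g(a)$, so $\fC(a)$ is invariant.

The function $g_0=\min\{(\bar\cV-c_0)^+,1\}$ is slow, so the closed set $\fC(a)$ lies in $\mathcal K$. The function $\cV$ of Lemma~\ref{LConley}, with $B=\mathcal K$, is slow and hence constant on the invariant set $\fC(a)$. So this set lies in $\mathcal R$, and in a single component.

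Finally, let $N$ be open. Cover the compact set $\{g_0\le\frac12\}\setminus N$ by finitely many sets $\{g_i\ne g_i(a)\}$ with $g_i$ slow. Take $g=M(g_0+\sum_i|g_i-g_i(a)|)$ with $M$ large.
\end{proof}

Let $X$ be the stationary process of a $\sigma$-pair with effort $I$, for a field $m'$ which may differ from $m$. Gronwall's inequality and the bound $\eta(|w|)\le\sigma\sqrt{2I}$ give
\begin{equation}\label{gron}
\varrho:=\E\sup_{t\le1}|X_t-\phi_tX_0|\le C\bigl(\sigma+\sigma\sqrt I+\|m'-m\|_\infty\bigr).
\end{equation}
Suppose that $\varrho\to0$ along a sequence of pairs with $\eta_n\to\mu$. Then $\mu\in\cM$, and for fixed $j$ the law of $(X_0,\dots,X_j)$ converges to that of $(x,\phi_1x,\dots,\phi_jx)$ under $\mu$.

\begin{lemma}\label{Lslow}
If $g$ satisfies \eqref{slow} and $\varrho\le1$, then $\E|g(X_1)-g(X_0)|\le C\varrho^{1/k}$.
\end{lemma}

\begin{proof}
The variable $G(X_0)-G(X_1)$ is integrable. It has mean zero by stationarity, as one sees by truncating $G$. Hence $\E[G(X_0)-G(\phi_1X_0)]\le C\varrho$. By \eqref{slow} and Jensen's inequality, $\E|g(\phi_1X_0)-g(X_0)|\le C\varrho^{1/k}$. Also $\E|g(X_1)-g(\phi_1X_0)|\le C\varrho$.
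\end{proof}

The last lemma of this section is used only for Theorem~\ref{T2}.

\begin{lemma}\label{Lsub}
In the setting of Theorem~\ref{T2}, \eqref{adj} has a unique solution for each $\Gamma\in\mathcal S$. There is a smooth function $u$, constant outside a compact set, such that
\[
\tilde\ell:=\ell-\fJ+\langle m,\nabla u\rangle\ge0\quad\text{on }\R^d .
\]
For each $\Gamma\in\mathcal Z$, it satisfies $\nabla u=p_\Gamma$ on $\Gamma$ and $\tilde\ell\le C\dist(\cdot,\Gamma)^2$.
\end{lemma}

\begin{proof}
At an equilibrium, \eqref{adj} is an invertible linear system. On a closed orbit, the periodic solutions of $\dot\xi=Dm\,\xi$ are the multiples of $m$, and $\langle\nabla\ell,m\rangle$ has mean zero. By the Fredholm alternative, the first equation in \eqref{adj} has a periodic solution. Since the multiplier $1$ is simple, this solution is unique up to multiples of a homogeneous solution $p_0$ with $\langle p_0,m\rangle=1$. Along any solution, $\langle p,m\rangle+\ell$ is constant, so the second equation fixes the multiple.

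Since $\langle p_\Gamma,m\rangle$ has mean zero on $\Gamma$, there is a smooth $u_\Gamma$ near $\Gamma$ with $\nabla u_\Gamma=p_\Gamma$ on $\Gamma$. Equations \eqref{adj} say exactly that $\ell+\langle m,\nabla u_\Gamma\rangle-\ell(\Gamma)$ and its gradient vanish on $\Gamma$. So this function is $O(D)$, where $D=\dist(\cdot,\Gamma)^2$.

By hyperbolicity, there is $T$ such that $D\circ\phi_T+D\circ\phi_{-T}\ge3D$ near $\Gamma$. As in \cite{Le}, put $q_\Gamma=\int_0^T(D\circ\phi_t-D\circ\phi_{t-T})\dd t$. Then $\langle m,\nabla q_\Gamma\rangle\ge D$ near $\Gamma$. Let
\[
u=\sum_\Gamma\chi_\Gamma\,(u_\Gamma+M_1q_\Gamma)-M_2\cV .
\]
Here the cutoffs $\chi_\Gamma$ equal $1$ near $\Gamma$ and have small disjoint supports, and $\cV$ comes from Lemma~\ref{LConley} with $B=\{\ell\le\fJ\}\cup\bigcup_\Gamma\supp\chi_\Gamma$. For large $M_1$, we have $\tilde\ell\ge\ell(\Gamma)-\fJ\ge0$ in a neighborhood of $\Gamma$ that does not depend on $M_2\ge0$. For large $M_2$, we have $\tilde\ell\ge0$ on the rest of $B$. Off $B$ the inequality is clear.

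If $\Gamma\in\mathcal Z$, then $\mu_\Gamma(\tilde\ell)=0$. So the nonnegative function $\tilde\ell$ vanishes on $\Gamma$ together with its gradient. Hence $\nabla u$ solves \eqref{adj}. The quadratic bound follows, because $\tilde\ell$ grows at most linearly.
\end{proof}

\section{Upper bounds for the control effort}\label{S3}

The first bound has two steps. Tracking a given orbit costs $\varLambda^+$; for an equilibrium this is \cite[Theorem~1.18]{ABB}. The controller may then forget which orbit is being tracked. This saves the mutual information between the orbit and the state, which is asymptotically at least the entropy. The link between mean square error and information goes back to Duncan \cite{Du}. The same quantity $\sE$ appears in Young's large deviation bounds for deterministic systems \cite{Yo}.

\begin{proposition}\label{Pup}
Let $\sigma_n\to0$, and let $m_n$ be smooth with $\|m_n-m\|_{C^2}\to0$. Let $\mu_n$ be compactly supported invariant probabilities of $m_n$ with $\mu_n\to\mu\in\cM$. For each $\delta>0$ there are $\sigma_n$-pairs $(\eta_n,w_n)$ for $m_n$ such that
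\[
W_2(\eta_n,\mu_n)\le C_\delta\sigma_n,\qquad\limsup_nI(\eta_n,w_n)\le\varLambda^+(\mu)+\delta .
\]
If $m_n=m$ and $\mu_n=\mu$, then $\varLambda^+(\mu)$ may be replaced by $\sE(\mu)$.
\end{proposition}

\begin{proof}
We often omit the index $n$. Let $Y_t$, $t\in\R$, be the orbit of $m_n$ with $Y_0$ distributed as $\mu_n$, and let $A_t=Dm_n(Y_t)$.

\emph{Step 1: a Riccati equation.} Fix $\kappa\in(0,1)$. Define a symmetric matrix $Q_0=Q(Y_0)$ by
\[
\langle z,Q_0z\rangle=\inf_v\int_0^\infty\bigl(|v_t|^2+\kappa^2|z_t|^2\bigr)\dd t,\qquad\dot z_t=A_tz_t+v_t,\quad z_0=z .
\]
The choice $v=-(A+\mathrm{Id})z$ gives $Q_0\le C$. Integrating $-\frac{\mathrm d}{\mathrm dt}|z|^2\le C|z|^2+|v|^2$ gives $Q_0\ge C_\kappa^{-1}$. Both bounds are uniform in $n$ and $Y_0$. By linear-quadratic theory \cite{Ka}, $Q$ is the monotone limit of its finite horizon versions, hence Borel, and $Q_t=Q(Y_t)$ solves
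\begin{equation}\label{ric}
\dot Q+A\tp Q+QA-Q^2+\kappa^2\,\mathrm{Id}=0 .
\end{equation}
Along $\dot z=(A-Q)z$ we have $\frac{\mathrm d}{\mathrm dt}\langle z,Qz\rangle=-|Qz|^2-\kappa^2|z|^2$. So the fundamental matrix $\Psi(t,s)$ of this equation decays exponentially, uniformly in $n$ and $Y_0$.

\emph{Step 2: the mean of $\tr Q$.} By \eqref{ric}, the graphs $\{p=Q_tz/\kappa\}$ are invariant under the system
\[
\dot z=Az-\kappa p,\qquad\dot p=-\kappa z-A\tp p .
\]
Let $\Theta_T$ be its $2d\times2d$ fundamental matrix on $[0,T]$. The Jacobian of $\Theta_T$ on the $d$-dimensional graph equals
\[
\frac{j(Y_T)}{j(Y_0)}\exp\int_0^T\tr(A_t-Q_t)\dd t,\qquad j=\det(\mathrm{Id}+Q^2/\kappa^2)^{1/2}.
\]
It is at least $\|\wedge^d\Theta_T^{-1}\|^{-1}$. Take logarithms and use stationarity:
\[
T\,\E\tr Q_0\le T\,\E\tr A_0+\E\log\|\wedge^d\Theta_T^{-1}\| .
\]
As $n\to\infty$ and $\kappa\to0$, the matrix $\Theta_T$ tends, uniformly in $Y_0$, to the block diagonal matrix with blocks $D\phi_T$ and $(D\phi_T\tp)^{-1}$. Its singular values are $s_i^{\pm1}$, where $s_i=s_i(D\phi_T)$. So the last term tends to $\mu(\sum_i|\log s_i|)$. By Liouville's formula, $T\,\E\tr A_0\to\mu(\sum_i\log s_i)$. The sum of these limits is $2\mu(\sum_i\log^+s_i)$. By \eqref{Lam}, we can fix $T$ and then $\kappa$ so that
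\begin{equation}\label{trQ}
\limsup_n\tfrac12\,\E\tr Q_0\le\varLambda^+(\mu)+\delta .
\end{equation}

\emph{Step 3: tracking.} Let $W$ be a two-sided Brownian motion independent of $Y_0$, and set
\[
Z_t=\int_{-\infty}^t\Psi(t,s)\dd W_s,\qquad X_t=Y_t+\sigma Z_t .
\]
The process $(Y,Z)$ is stationary. Given $Y_0$, the vector $Z_0$ is centered Gaussian with covariance between $C_\kappa^{-1}$ and $C_\kappa$. Let $\eta_n$ be the law of $X_0$. The Wasserstein bound follows at once.

We have $\mathrm dX=(m_n(X)+\omega)\dd t+\sigma\dd W$, where
\[
\omega=m_n(Y)-m_n(X)+(A-Q)(X-Y)=-\sigma QZ+O(\sigma^2|Z|^2).
\]
Apply It\^o's formula to $\langle Z,QZ\rangle$. By \eqref{ric} and stationarity, $\E|Q_0Z_0|^2+\kappa^2\E|Z_0|^2=\E\tr Q_0$. Hence, by \eqref{trQ},
\begin{equation}\label{track}
\limsup_n\frac{\E|\omega_0|^2}{2\sigma^2}\le\varLambda^+(\mu)+\delta .
\end{equation}
Put $w_n(x)=\E[\omega_0\mid X_0=x]$. This function is smooth with at most linear growth, because $\eta_n$ is a mixture of uniformly nondegenerate Gaussians with means in a compact set. By It\^o's formula, $\eta_n$ is infinitesimally invariant for the drift $m_n+w_n$, and so it is invariant \cite[Theorem~4.9.17]{EK}. Thus $(\eta_n,w_n)$ is a $\sigma_n$-pair, and
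\begin{equation}\label{pyth}
I(\eta_n,w_n)=\frac{\E|\omega_0|^2}{2\sigma^2}-J_n,\qquad J_n:=\frac{\E|\omega_0-w_n(X_0)|^2}{2\sigma^2}\ge0 .
\end{equation}
This proves the first assertion.

\emph{Step 4: the entropy.} Now let $m_n=m$ and $\mu_n=\mu$. Let $\mathbb Q$ be the law on $[0,N]$ of the diffusion with drift $m+w_n$ and noise $\sigma$, started from a standard Gaussian. The mutual information of $Y_0$ and $X_{[0,N]}$ is at most the mean relative entropy of the conditional law of $X_{[0,N]}$, given $Y_0$, with respect to $\mathbb Q$. By Girsanov's theorem this mean equals $C_n+NJ_n$, where $C_n<\infty$ comes from the initial laws.

Let $\cP$ be a finite partition of $\R^d$ with $\mu$-null boundaries. Let $a_k$ and $b_k$ be the atoms containing $Y_k$ and $X_k$. With $H$ denoting Shannon entropy, the mutual information is at least
\[
H(a_0,\dots,a_{N-1})-\sum_{k<N}H(a_k\mid b_k)\ge N\bigl(h(\mu,\cP)-H(a_0\mid b_0)\bigr).
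\]
Letting $N\to\infty$ gives $J_n\ge h(\mu,\cP)-H(a_0\mid b_0)$. As $n\to\infty$ we have $\mathbb P(a_0\ne b_0)\to0$, so $H(a_0\mid b_0)\to0$. Taking the supremum over $\cP$ gives $\liminf J_n\ge h(\mu)$. Combine this with \eqref{track} and \eqref{pyth}.
\end{proof}

Staying near an attractor is much cheaper.

\begin{lemma}\label{Latt}
Let $A$ be an attractor. There are $c>0$ and, for small $\sigma$, $\sigma$-pairs $(\eta_\sigma,w_\sigma)$ for $m$ with effort $O(e^{-c/\sigma^2})$. Every sequence $\sigma_n\to0$ has a subsequence along which $\eta_\sigma\to\mu$ and $\eta_\sigma(\ell)\to\mu(\ell)$, for some $\mu\in\cM$ with $\mu(A)=1$.
\end{lemma}

\begin{proof}
By the converse Lyapunov theorem \cite{Wi}, there is a smooth $\cW\ge0$ on the basin of $A$ such that $\cW^{-1}(0)=A$, $\langle m,\nabla\cW\rangle<0$ off $A$, and $\{\cW\le1\}$ is compact. Let $\ell'\ge0$ be smooth, vanish exactly on $\{\cW\le1\}$, and equal $|x|$ far away. Consider the control problem with penalty $\ell'$, $\nu=1$ and $\eps=\sigma$. Let $(\eta_\sigma,w_\sigma)$ be its optimal pair, $\beta'$ its value, and $V$ the solution of \eqref{HJB}.

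Put $\mathcal L=\frac{\sigma^2}2\Delta+\langle m,\nabla\rangle$. Then $\mathcal Le^{-V}=-\beta'e^{-V}$ on $O=\{\cW<1\}$. The function $f=1-e^{a(\cW-1)/\sigma^2}$ is positive in $O$, vanishes on $\partial O$, and satisfies
\[
\mathcal Lf=-\frac a{\sigma^2}\,e^{a(\cW-1)/\sigma^2}\Bigl(\langle m,\nabla\cW\rangle+\frac a2|\nabla\cW|^2+\frac{\sigma^2}2\Delta\cW\Bigr).
\]
For a small fixed $a>0$ and small $\sigma$, this is nonnegative on $\{\frac12\le\cW\le1\}$. On $\{\cW\le\frac12\}$ we have $f\ge\frac12$ and $\mathcal Lf\ge-C\sigma^{-2}e^{-a/(2\sigma^2)}$. At a point of $O$ where $fe^V$ is largest, $\mathcal Lf\le-\beta'f$. Therefore
\[
\eta_\sigma(\ell')+I(\eta_\sigma,w_\sigma)=\beta'\le C\sigma^{-2}e^{-a/(2\sigma^2)} .
\]
So the $\eta_\sigma$ are tight and integrate $\ell$ uniformly. By \eqref{gron} their limit points are invariant. They are carried by $\{\cW\le1\}$, and hence by $A$.
\end{proof}

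\section{A lower bound for the control effort}\label{S4}

The effort is a relative entropy per unit time. We bound it from below by estimating the probability that the uncontrolled process follows a given itinerary. This estimate loses a power of $\sigma$, so the time window must be much longer than $\log(1/\sigma)$. The window must also be short enough for the process to stay near one cell. A window of length $\log^2\sigma$ meets both requirements.

For a tame set $\fC$, put $\psi=\tau^{-1}\log|\det(D\phi_\tau|_F)|$, with $\psi=0$ if $F$ is trivial. By Definition~\ref{Dtame}\,(b),
\begin{equation}\label{psi}
\varLambda^+(\mu)=\mu(\psi)\qquad\text{for all $\mu\in\cM$ carried by }\fC .
\end{equation}
The next lemma adapts to sequences of maps the volume estimates behind Pesin's formula under domination \cite{ST,CCE}. Related results on zero-noise limits are in \cite{CY}.

\begin{lemma}\label{Lvol}
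Let $\fC$ be tame, $f=\phi_\tau$ and $\delta>0$. For all small $r>0$ there is $C$ with the following property. Let $f_0,\dots,f_{N-1}$ be diffeomorphisms of $\R^d$ with $\|f_j-f\|_{C^1}\le r$, and let $y_0,\dots,y_N\in\fC$. For $x\in\R^d$, write $x_0=x$ and $x_{j+1}=f_j(x_j)$. Then the set $B=\{x:|x_j-y_j|\le r,\ 0\le j\le N\}$ satisfies
\[
\operatorname{Leb}(B)\le C\exp\Bigl(\delta N-\tau\sum_{j<N}\psi(y_j)\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $k=\dim F>0$ and $B\ne\varnothing$. Then $|f(y_j)-y_{j+1}|\le Cr$. Consider the cones $\mathscr C_y=\{v_E+v_F\in E_y\oplus F_y:|v_E|\le a|v_F|\}$. By Definition~\ref{Dtame}\,(a), $Df(y)$ maps $\mathscr C_y$ into the cone at $f(y)$ with aperture $a/2$.

Choose $a\le1$ small, and then $r$ small. By compactness, every linear map $L$ with $\|L-Df(y_j)\|\le Cr$ has two properties. It maps $\mathscr C_{y_j}$ into $\mathscr C_{y_{j+1}}$. Its Jacobian on any $k$-dimensional subspace of $\mathscr C_{y_j}$ is at least $e^{\tau\psi(y_j)-\delta}$. This applies to $Df_j$ at points of the $r$-ball around $y_j$, and to averages of such matrices.

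Let $\Pi$ be an affine plane parallel to $F_{y_0}$, and let $x,x'\in B\cap\Pi$. Then $x_{j+1}-x'_{j+1}=L_j(x_j-x'_j)$, where $L_j$ is the average of $Df_j$ over a segment. By induction, $x_N-x'_N\in\mathscr C_{y_N}$. So the image of $B\cap\Pi$ under $x\mapsto x_N$ is a Lipschitz graph over a bounded subset of $F_{y_N}$, and its $k$-dimensional measure is bounded by a constant.

On $B\cap\Pi$, the Jacobian of this injective map along $\Pi$ is at least $\exp(\tau\sum_j\psi(y_j)-\delta N)$. The area formula now bounds the $k$-dimensional measure of $B\cap\Pi$. Integrate over the planes $\Pi$ that meet the $r$-ball around $y_0$.
\end{proof}

\begin{proposition}\label{Plow}
Let $\sigma_n\to0$, and let $m_n$ be smooth with $\|m_n-m\|_{C^1}=O(\sigma_n^\gamma)$ for some $\gamma>0$. Let $(\eta_n,w_n)$ be $\sigma_n$-pairs for $m_n$ with bounded efforts $I_n$, and suppose that $\eta_n\to\mu$. Then $\mu\in\cM$. If $K\subset\mathcal A$ is compact and invariant, and $\fC(a)$ is tame for each $a\in K$, then
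\[
\liminf_nI_n\ge\sE(\mu|_K).
\]
In particular, $\liminf_nI_n\ge\sE(\mu)$ when $m$ is tame.
\end{proposition}

\begin{proof}
By \eqref{gron}, $\mu\in\cM$. Fix $\delta>0$.

\emph{Step 1: a cover of $K$.} For $a\in K$, let $\tau_a$ and $\psi_a$ be associated with $\fC(a)$. Extend $\psi_a$ to a bounded continuous function on $\R^d$. Choose $r_a>0$ so small that the following hold.
\begin{itemize}
\item[(a)] Lemma~\ref{Lvol} applies to $\fC(a)$ with $r=r_a$.
\item[(b)] $|\psi_a(x)-\psi_a(y)|\le\delta$ whenever $y\in\fC(a)$ and $|x-y|\le r_a$.
\item[(c)] $\varLambda^+(\mu')\le\mu'(\psi_a)+\delta$ for each $\mu'\in\cM$ carried by the $r_a$-neighborhood of $\fC(a)$.
\end{itemize}
Property (c) can be arranged by \eqref{psi}, compactness, and the upper semicontinuity of $\varLambda^+$.

By Lemma~\ref{Lcell}, there is a slow $g_a\ge0$ with $g_a(a)=0$ such that $\{g_a\le1\}$ lies in the $r_a/2$-neighborhood of $\fC(a)$. Pick $t_a\in(0,1)$ with $\mu(g_a=t_a)=0$. Finitely many of the sets $\{g_a<t_a\}$ cover $K$. Index them by $i$, and put
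\[
O_i=\{g_i<t_i\}\setminus\bigcup_{j<i}\{g_j<t_j\},\qquad O=\bigcup_iO_i .
\]
Each $O_i$ has $\mu$-null boundary, and $\mu|_{O_i}$ is invariant by Lemma~\ref{Lcell}. Let $\cP$ be a finite partition with $\mu$-null boundaries which has $O^c$ as one atom and divides each $O_i$ into atoms of diameter at most $r_i/2$. Each atom in $O_i$ lies within distance $r_i$ of a single point of $\fC(a_i)$. Since $h(\cdot,\cP)$ is additive and $\cP$ is trivial on $O^c$,
\begin{equation}\label{hP}
h(\mu,\cP)\le h(\mu|_O).
\end{equation}

\emph{Step 2: a reference law.} Let $T=T_n$ be a common multiple of the $\tau_i$ with $T\sim\log^2\sigma$. Let $P$ be the law on $[-\sigma^2,T]$ of the stationary process $X$ of the pair. Let $R$ be the law of the process with the same initial distribution and noise, but with drift $0$ on $[-\sigma^2,0]$ and drift $m_n$ on $[0,T]$. By Girsanov's theorem, their relative entropy is
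\begin{equation}\label{KL}
\mathsf D(P\|R)=\tfrac12\eta_n(|m_n+w_n|^2)+TI_n\le C+TI_n .
\end{equation}
Under $R$, the variable $X_0$ has density at most $\sigma^{-2d}$. It is independent of the driving path
\[
\Upsilon_t=X_t-X_0-\int_0^tm_n(X_s)\dd s,\qquad0\le t\le T .
\]
Let $\zeta=\max_{k<T}\sup_{t\le1}|\Upsilon_{k+t}-\Upsilon_k|$. Given $\Upsilon$, the maps $X_{j\tau_i}\mapsto X_{(j+1)\tau_i}$ are diffeomorphisms of $\R^d$. By Gronwall's inequality, there is a fixed $\zeta_0>0$ such that they are within $r_i$ of $\phi_{\tau_i}$ in $C^1$ whenever $\zeta\le\zeta_0$ and $n$ is large.

\emph{Step 3: typical windows.} Under $P$ we have $\Upsilon_t=\sigma W_t+\int_0^tw_n(X_s)\dd s$, so $\E\zeta\le CT\sigma\to0$. By Lemma~\ref{Lslow} and \eqref{gron}, there is $\gamma'>0$ with
\[
\E\max_{k\le T}|g_i(X_k)-g_i(X_0)|\le CT\sigma^{\gamma'}\to0 .
\]
Recall that $\eta_n\to\mu$ and $\mu(g_i=t_i)=0$. So with $P$-probability tending to one, $\zeta\le\zeta_0$ and the points $X_0,\dots,X_T$ all lie in the same one of the sets $O_i$ or $O^c$. Let $\Omega_i$ be the event that $\zeta\le\zeta_0$ and all these points lie in $O_i$. By stationarity,
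\begin{equation}\label{Spsi}
\frac1T\,\E\bigl[\mathbf 1_{\Omega_i}S_i\bigr]\longrightarrow\int_{O_i}\psi_i\dd\mu,
\qquad S_i:=\tau_i\sum_{j<T/\tau_i}\psi_i(X_{j\tau_i}).
\end{equation}

\emph{Step 4: coding.} Let $\xi$ record the indicator of $\{\zeta\le\zeta_0\}$ and the atoms of $\cP$ that contain $X_0,\dots,X_T$. The events $\Omega_i$ are determined by $\xi$. Write $R[\xi]$ for the $R$-probability of the observed value of $\xi$. Condition on $\Upsilon$, and apply Lemma~\ref{Lvol}, property (b), and the density bound. This gives
\[
-\log R[\xi]\ge S_i-2\delta T-2d\log(1/\sigma)-C\qquad\text{on }\Omega_i .
\]
Elsewhere we use only $-\log R[\xi]\ge0$. Relative entropy does not increase under a measurable map, so
\begin{equation}\label{code}
\mathsf D(P\|R)\ge-H(\xi)+\E\bigl[-\log R[\xi]\bigr],
\end{equation}
where the Shannon entropy and the expectation are taken under $P$.

For fixed $M$, subadditivity and stationarity give
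\[
H(\xi)\le\log2+\bigl(T/M+1\bigr)\,H\bigl(\cP(X_0),\dots,\cP(X_{M-1})\bigr).
\]
The last entropy converges to that of $\bigvee_{k<M}\phi_{-k}\cP$ under $\mu$. Letting $n\to\infty$ and then $M\to\infty$, we get $\limsup H(\xi)/T\le h(\mu,\cP)$.

Divide \eqref{code} by $T$, and use \eqref{KL}, \eqref{Spsi}, \eqref{hP} and property (c):
\[
\liminf_nI_n\ge\sum_i\int_{O_i}\psi_i\dd\mu-2\delta-h(\mu|_O)\ge\sE(\mu|_O)-3\delta .
\]
Since $\sE$ is additive and nonnegative, $\sE(\mu|_O)\ge\sE(\mu|_K)$. Let $\delta\to0$. For the last assertion take $K=\supp\mu$.
\end{proof}

\section{Selection in the three regimes}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T1}]
Since $\bs=\eta^\eps_*(\ell)+\theta I^\eps_*$ is bounded, the measures $\eta^\eps_*$ are tight, and $\sigma^2I^\eps_*\le C\eps^2$. By \eqref{gron}, each selected measure $\mu$ is invariant. Along a sequence that selects $\mu$, we have $\liminf\eta^\eps_*(\ell)\ge\mu(\ell)$. In the other direction, \eqref{var} and Proposition~\ref{Pup} give, for all $\mu'\in\cM$ and $\delta>0$,
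\begin{equation}\label{up}
\bs\le\mu'(\ell)+C_\delta\sigma+\theta\bigl(\sE(\mu')+\delta+o(1)\bigr).
\end{equation}

(i) Here $\theta\to0$, so the first assertions follow from these two facts. Now let $u$ be a subaction and $X$ the optimal stationary process. By \eqref{gron},
\[
\eta^\eps_*(\ell)=\E\Bigl[u(X_1)-u(X_0)+\int_0^1\ell(X_t)\dd t\Bigr]\ge\fJ-C\sigma\bigl(1+\sqrt{I^\eps_*}\bigr).
\]
For $\nu<2$ we have $\sigma=o(\theta)$. Together with \eqref{up}, this gives
\[
I^\eps_*-o(1)\bigl(1+\sqrt{I^\eps_*}\bigr)\le\frac{\bs-\fJ}\theta\le\widetilde\fJ+o(1).
\]
So $I^\eps_*$ is bounded. If $m$ is tame, Proposition~\ref{Plow} gives $\liminf I^\eps_*\ge\sE(\mu)\ge\widetilde\fJ$ along any sequence that selects $\mu$. The remaining claims follow.

(ii) Here $\theta=1$, and the upper bound is \eqref{up}. If $m$ is tame, Proposition~\ref{Plow} gives $\liminf\bs\ge\mu(\ell)+\sE(\mu)\ge\fJ_{\rm c}$ along any sequence that selects $\mu$.

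(iii) Here $\theta\to\infty$, so $I^\eps_*\to0$. By Proposition~\ref{Plow}, selected measures have $\sE(\mu)=0$, and so $\liminf\bs\ge\fJ_{\rm s}$. For the upper bound, insert the pairs of Lemma~\ref{Latt} in \eqref{var}. Their effort times $\theta$ tends to zero. By Proposition~\ref{Plow}, their limit points satisfy $\sE=0$. Hence $\limsup\bs\le\fJ^+_{\rm s}$.

A hyperbolic $\mathcal R$ is a finite union of basic sets, some of which may be equilibria. By Bowen and Ruelle \cite{BR}, a basic set of a $C^2$ flow carries a measure with $\sE=0$ if and only if it is an attractor, and this measure is then unique and is the SRB measure. For equilibria the same statement is evident. So the measures with $\sE=0$ are the convex combinations of the $\mu_A$, and the last claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The field is tame, $\cM$ is the convex hull of the $\mu_\Gamma$, and all entropies vanish. So the case $\nu\le1$ is contained in Theorem~\ref{T1}.

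Let $\nu>1$. Take $u$ and $\tilde\ell$ from Lemma~\ref{Lsub}, and put $m_\eps=m-\eps^2\nabla u$. The map $(\eta,w)\mapsto(\eta,w+\eps^2\nabla u)$ is a bijection from the $\sigma$-pairs for $m$ to those for $m_\eps$. Let $I$ and $I'$ be the two efforts. Stationarity gives $\eta\bigl(\frac{\sigma^2}2\Delta u+\langle m+w,\nabla u\rangle\bigr)=0$. Completing the square, we obtain
\begin{equation}\label{gauge}
\eta(\ell)+\theta I=\fJ+\eta(\tilde\ell)+\theta I'-\tfrac{\eps^2}2\,\eta(|\nabla u|^2)+\tfrac{\sigma^2}2\,\eta(\Delta u).
\end{equation}
The last term is $O(\theta\eps^2)$. Write $e_\Gamma=\theta\varLambda^+(\Gamma)-\eps^2\Xi(\Gamma)$.

Let $\Gamma\in\mathcal Z$. By hyperbolicity, $m_\eps$ has an equilibrium or closed orbit within $O(\eps^2)$ of $\Gamma$, whose invariant probability tends to $\mu_\Gamma$. Apply Proposition~\ref{Pup} to these measures. The resulting pairs satisfy
\[
\eta(\tilde\ell)\le C_\delta(\eps^4+\sigma^2),\qquad\tfrac12\eta(|\nabla u|^2)\to\Xi(\Gamma),\qquad\limsup I'\le\varLambda^+(\Gamma)+\delta .
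\]
By \eqref{var} and \eqref{gauge}, and since $\delta$ is arbitrary,
\begin{equation}\label{up2}
\bs-\fJ\le\min_{\Gamma\in\mathcal Z}e_\Gamma+o(\theta+\eps^2).
\end{equation}

Now apply \eqref{gauge} to the optimal pairs, along a sequence that selects $\mu$. By Theorem~\ref{T1}\,(i), $\mu=\sum_{\Gamma\in\mathcal Z}a_\Gamma\mu_\Gamma$ with $a_\Gamma\ge0$ and $\sum a_\Gamma=1$. Thus $\frac12\eta^\eps_*(|\nabla u|^2)\to\sum a_\Gamma\Xi(\Gamma)$.

If $\nu\le2$, then $\eps^2\le\theta$, and $I'$ is bounded by \eqref{gauge} and \eqref{up2}. Since $\|m_\eps-m\|_{C^1}=O(\sigma^{2/\nu})$, Proposition~\ref{Plow} gives $\liminf I'\ge\sum a_\Gamma\varLambda^+(\Gamma)$. If $\nu>2$, then $\theta=o(\eps^2)$, and we use only $I'\ge0$. As $\tilde\ell\ge0$, in both cases
\[
\bs-\fJ\ge\sum_{\Gamma\in\mathcal Z}a_\Gamma e_\Gamma-o(\theta+\eps^2).
\]
With \eqref{up2}, this proves \eqref{exp}. It also shows that $a_\Gamma>0$ only if $\Gamma$ minimizes $\lim e_\Gamma/(\theta+\eps^2)$. This limit is $\varLambda^+$ for $\nu<2$, $\frac12(\varLambda^+-\Xi)$ for $\nu=2$, and $-\Xi$ for $\nu>2$.
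\end{proof}

\section{A smooth flow for which the optimal value has no limit}\label{S6}

Here $\nu=1$, so $\sigma=\eps$. The example suspends the almost Mathieu cocycle with frequency $\alpha$. At a rational frequency with odd denominator, one closed orbit is elliptic and can be followed at no cost. After a slight detuning, the controller cannot hold the phase fixed and must pay the average exponent. The trace formula below is due to Chambers \cite{Ch}, and the bound on the average exponent is in the spirit of Herman \cite{He}.

\subsection{The vector field}

Write points of $\R^5$ as $(x,y)\in\R^3\times\R^2$. Use coordinates $(s,\vartheta,r)\in(\R/\mathbb Z)^2\times(-2,2)$ on a bounded tubular neighborhood of a torus in $\R^3$. Let $\chi(r)$ be a cutoff supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Let $v(x)$ be a smooth field that vanishes on this neighborhood and equals $-x/|x|$ far away. Let $a$ be a smooth function with support in $(0,\frac12)$ and integral $1$. For $0\le s<1$, put
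\[
A_\alpha(s,\vartheta)=\frac\pi2\,a(s)\begin{pmatrix}0&-1\\1&0\end{pmatrix}
+12\,a\bigl(s-\tfrac12\bigr)\cos\bigl(2\pi(\vartheta-\alpha s)\bigr)\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
Choose a smooth $b(y)\ge0$ that vanishes for $|y|\le1$ and equals $1+\sup_{\alpha,s,\vartheta}\|A_\alpha\|$ for $|y|\ge2$. Choose a smooth $\rho(y)>0$ that equals $1$ for $|y|\le3$ and $1/|y|$ far away. The field $m_\alpha$ is
\[
\dot x=\chi(r)(\partial_s+\alpha\,\partial_\vartheta)+v(x),\qquad
\dot y=\rho(y)\bigl(\chi(r)A_\alpha(s,\vartheta)-b(y)\bigr)y .
\]
It satisfies the standing assumptions with $\bar\cV=|x|^2+|y|^2$, and $|y|$ decreases strictly in $\{|y|\ge2\}$. The set $N=\{|r|<1\}\times\R^2$ is invariant. Let $\ell=b(y)+\ell_1$, where $\ell_1$ is a penalty with $\ell_1=0$ on $\{r=0,\,y=0\}$ and $\ell_1\ge1$ off $N$. We write $\bs(\alpha)$ for the optimal value.

Let $\alpha=p/q\in(0,1)$ be in lowest terms, with $q$ odd. In $N$, the functions $r$ and $g=q\vartheta-ps\in\R/\mathbb Z$ are first integrals. Fixing both and setting $y=0$ gives a closed orbit $\Gamma_{r,g}$ of period $q$. The monodromy of $\dot y=A_\alpha y$ along it, starting from $s=0$, is
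\[
S(\vartheta+(q-1)\alpha)\cdots S(\vartheta+\alpha)S(\vartheta),\qquad
S(\vartheta)=\begin{pmatrix}12\cos2\pi\vartheta&-1\\1&0\end{pmatrix}.
\]
Its trace is a real trigonometric polynomial of degree $q$. The leading coefficient is $6^qe^{\pi ip(q-1)}=6^q$. The trace is invariant under $\vartheta\mapsto\vartheta+\alpha$, so it has period $1/q$. It changes sign under $\vartheta\mapsto\vartheta+\frac12$, because $q$ is odd and $S(\vartheta+\frac12)=-DS(\vartheta)D$ with $D=\operatorname{diag}(1,-1)$. Hence the trace equals $2\cdot6^q\cos2\pi g$.

Let $L(g)\ge0$ be $1/q$ times the logarithm of the spectral radius of the monodromy. The Lyapunov exponents of $\Gamma_{r,g}$ are $0,0,0,\pm L(g)$. The spectral radius is at least half the absolute value of the trace. Therefore
\begin{equation}\label{Lavg}
L(\tfrac14)=0,\qquad\int_0^1L(g)\dd g\ge\log6-\frac{\log2}q>1 .
\end{equation}

\begin{lemma}\label{Lorb}
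If $|r_0|<1$ and $L(g_0)>0$, then $\Gamma_{r_0,g_0}$ is a cell of $m_{p/q}$.
\end{lemma}

\begin{proof}
Smooth functions of $(r,g)$ with support in $\{|r|<1\}$ are slow, and so is $\cW_0=\min\{\max\{|y|,2\},3\}$. Thus the cell of a point of $\Gamma_{r_0,g_0}$ lies in $\{r=r_0,\ g=g_0,\ |y|\le2\}$.

For $g$ near $g_0$, Floquet theory gives linear coordinates $y_\pm$ in the fiber, smooth in $(s,\vartheta)$ up to sign, such that $\dot y_\pm=(\pm L(g)-b(y))y_\pm$ when $|y|\le3$. Choose $\kappa>0$ such that $|y_+|,|y_-|\le\kappa$ implies $|y|\le1$. Put
\[
\cW=y_-^2-\min\{y_+^2,\kappa^2\}.
\]
If $|y_+|<\kappa$ and $b(y)>0$, then $|y_-|>|y_+|$. It follows that $\dot\cW\le-2Ly_-^2$ almost everywhere along orbits in $\{|y|\le3\}$.

Multiply $\cW$ by a nonnegative bump function of $(r,g)$ equal to $1$ at $(r_0,g_0)$, cut it off inside $\{2<|y|<3\}$, and add a large multiple of $\cW_0$. The result is Lipschitz and does not increase along orbits, so it is slow. Hence $\cW=0$ on the cell. The cell is invariant, so $y_-=0$ on it, and then $y_+=0$ as well.
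\end{proof}

\subsection{Rational and detuned frequencies}

\begin{lemma}\label{Ldet}
Let $\alpha=p/q$ be as above. Then
\[
\lim_{\eps\searrow0}\bs(\alpha)=0\qquad\text{and}\qquad\liminf_{\eps\searrow0}\bs(\alpha+\sqrt\eps\,)\ge1 .
\]
\end{lemma}

\begin{proof}
On $\Gamma_{0,1/4}$ both $\ell$ and $\varLambda^+$ vanish. So the first claim follows from Theorem~\ref{T1}\,(ii).

For the second, take $\eps_n\searrow0$ along which $\bs(\alpha+\sqrt\eps\,)$ converges to a finite limit $\beta$. The optimal pairs $(\eta_n,w_n)$ are tight and have bounded efforts $I_n$. Pass to a subsequence with $\eta_n\to\mu$. Proposition~\ref{Plow} applies with $m=m_\alpha$ and $\gamma=\frac12$, so $\mu$ is invariant for $m_\alpha$.

Let $f$ be smooth on $\R/\mathbb Z$, and let $\chi_1$ be smooth with support in $(-1,1)$. Stationarity of $\eta_n$, tested on $f(g)\chi_1(r)$, gives
\[
q\sqrt{\eps_n}\int f'(g)\chi_1(r)\dd\eta_n=O\bigl(\eps_n^2+\eta_n(|w_n|)\bigr)=O(\eps_n).
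\]
Hence $\int f'(g)\chi_1(r)\dd\mu=0$. So $g$ is uniformly distributed under $\mu|_N$.

The sets $K_\delta=\supp\mu\cap\{y=0,\ |r|\le1-\delta,\ L(g)\ge\delta\}$ are compact and invariant. By Lemma~\ref{Lorb}, their cells are closed orbits, and hence tame. Also $\sE(\mu|_{K_\delta})=\int_{K_\delta}L(g)\dd\mu$. Apply Proposition~\ref{Plow} and let $\delta\to0$:
\begin{equation}\label{zero}
\liminf_nI_n\ge\int_{N\cap\{y=0\}}L(g)\dd\mu .
\end{equation}

Next let $\mu'$ be an ergodic measure carried by $N\cap\{y\ne0\}$. Then $g$ is constant and $|y|\le2$ almost surely. Along orbits, $y_t=e^{-\int_0^tb}\,\tilde y_t$, where $\tilde y$ solves the linear equation and so has exponent $\pm L(g)$. By Poincar\'e recurrence and Birkhoff's theorem, this exponent equals $\mu'(b)$, which is nonnegative. Thus $\mu'(b)=L(g)$. The ergodic decomposition gives
\[
\mu(\ell)\ge\mu(N^c)+\int_{N\cap\{y\ne0\}}L(g)\dd\mu .
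\]
Add this to \eqref{zero}, and use the uniform distribution of $g$ together with \eqref{Lavg}:
\[
\beta\ge\mu(N^c)+\mu(N)\int_0^1L(g)\dd g\ge1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
If $(\eta,w)$ is a pair for $m_\alpha$, then $(\eta,w+m_\alpha-m_{\alpha'})$ is a pair for $m_{\alpha'}$. By \eqref{var} and Minkowski's inequality, $\alpha\mapsto\bs(\alpha)^{1/2}$ is Lipschitz for each fixed $\eps$. So, for $k\in\mathbb N$, the sets
\[
\bigcup_{\eps<1/k}\bigl\{\alpha:\bs(\alpha)<\tfrac1k\bigr\}\qquad\text{and}\qquad
\bigcup_{\eps<1/k}\bigl\{\alpha:\bs(\alpha)>1-\tfrac1k\bigr\}
\]
are open. The fractions with odd denominator are dense, so by Lemma~\ref{Ldet} both sets are dense in $[0,1]$. By Baire's theorem, the intersection of all these sets is a dense $G_\delta$. Each of its points has the stated property.
\end{proof}

\section{Concluding remarks}

Example~\ref{Eight} and Theorem~\ref{T3} show that tameness cannot simply be dropped from \eqref{main}. We do not claim that it is necessary. For sets whose central exponents take both signs, such as the Lorenz attractor, we obtain only the upper bound in the critical regime. We do not know whether \eqref{main} holds for generic $m$.

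In the subcritical regime, the two bounds of Theorem~\ref{T1}\,(iii) agree whenever a minimizer for $\fJ_{\rm s}$ is the only measure satisfying Pesin's formula on some attractor. We have not determined the limit in the remaining cases. Nor have we extended the error bounds for $\nu\le1$, or the Gaussian approximation of \cite{ABB}, beyond equilibria.

\end{document}
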